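# The Relaxed Douglas–Rachford Algorithm on Nonconvex Problems: Sharp Parameter Range and Acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** On convex problems Douglas–Rachford splitting converges for every step size. The general nonconvex theory stops at step size $1/L$, where $L$ is the smoothness constant. For the relaxed Douglas–Rachford algorithm (DR$\lambda$) this means $\lambda<1/2$. We construct a descent function that passes this barrier. If the weak convexity moduli of the two summands add up to $\tau$, it decreases for steps up to $(1-o(1))/\sqrt{L\tau}$ as $\tau/L\to0$, and this range is asymptotically sharp. For a convex smooth summand we find the exact threshold. With steps of this length the method attains the complexity of accelerated methods. For two possibly disjoint sets whose curvatures add up to $K$, the descent holds for DR$\lambda$ from every point of one set within distance $(1-o(1))(1-\lambda)^2/K$ of the other, as $\lambda\to1$. This bound is also sharp. Under subtransversality with constant $\kappa$, a suitable $\lambda$ gives the linear rate $1-c/\kappa$ in place of $1-c/\kappa^2$.

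## 1 Introduction

The *feasibility problem* asks for a point common to two closed sets $A$ and $B$. If there is none, the problem is *inconsistent*, and one looks for points of the two sets that are as close together as possible. Luke [20] proposed the relaxed Douglas–Rachford algorithm for the inconsistent problems of diffraction imaging. For $\lambda\in(0,1)$ it reads

$$b_k\in P_B(x_k),\qquad a_k\in P_A(2b_k-x_k),\qquad x_{k+1}=\lambda(x_k+a_k-b_k)+(1-\lambda)b_k. \tag{1.1}$$

This is an instance of Douglas–Rachford splitting [19] for minimizing a sum $F=f+g$. With step size $t>0$, the splitting can be run in two orders:

$$v_k\in\operatorname{prox}_{tg}(x_k),\qquad u_k\in\operatorname{prox}_{tf}(2v_k-x_k),\qquad x_{k+1}=x_k+u_k-v_k, \tag{DR$_+$}$$

$$u_k\in\operatorname{prox}_{tf}(x_k),\qquad v_k\in\operatorname{prox}_{tg}(2u_k-x_k),\qquad x_{k+1}=x_k+v_k-u_k. \tag{DR$_-$}$$

The second order is ADMM for the constraint $u=v$, with penalty $1/t$. By [21, Proposition 2.5], iteration (1.1) is (DR$_+$) with $t=1$ and

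$$f=\tfrac\gamma2\operatorname{dist}^2(\cdot,A),\qquad g=\iota_B,\qquad \gamma:=\frac{\lambda}{1-\lambda}. \tag{1.2}$$

The smoothness constant of $f$ is $\gamma$. The values of $\lambda$ near $1$ that are used in imaging are therefore steps much longer than $1/L$.

There are two kinds of convergence theory for nonconvex problems. The first is local. Luke and Martins [22] prove linear convergence of (1.1) near a fixed point, whose existence is assumed. They require super-regularity at a distance, subtransversality and a further technical condition; see also [21, 9]. The second kind rests on a descent function. It was begun by Li and Pong [18]. Themelis and Patrinos [24] showed that for convex $L$-smooth $f$ and arbitrary closed $g$ the tight range is $t<1/L$. For weakly convex $g$, the same envelope is studied in [2].

Longer steps are known to be admissible when the sum $F$ is convex [5, 8], or under semimonotonicity assumptions [10]. In particular, Bayram and Selesnick [5] allow steps up to $1/\sqrt{L\rho}$ when $g$ is $\rho$-weakly convex and $f$ is $\rho$-strongly convex. To our knowledge, no descent function has been available that permits long steps when $F$ is merely weakly convex. Nor has one been available for (1.1) on general curved sets with $\lambda$ near $1$.

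The present work supplies one (Theorem 3.2). Let $f$ be $\sigma$-weakly convex, let $g$ be $\rho$-weakly convex, and put $\tau=\sigma+\rho$. We show that both orders converge from every starting point when

$$t\le\frac1{\sqrt{L\tau}}-\frac{11}{2L}$$

(Theorem 4.2 gives the precise sense). They can fail once $t>1/\sqrt{L\tau-\sigma\rho}$. For convex $f$ and $L\ge\frac{49}4\rho$, the threshold for bounded orbits is exactly $1/\sqrt{L\rho}$ (Theorem 4.4).

The longer steps accelerate the method (Corollary 4.3). An $\epsilon$-stationary point is found in $O(\sqrt{L\tau}\,\epsilon^{-2})$ iterations instead of $O(L\epsilon^{-2})$. This is the order reached by nested accelerated gradient schemes [7, 16]. Here each iteration uses a proximal step on $f$ rather than a gradient.

For feasibility, Theorem 4.5 covers every $\lambda\in(0,1)$ and any two sets of positive reach. It requires only that the starting point lie in $B$ and in an explicit tube around $A$. Nothing is assumed about how the sets meet, and for compact sets the existence of fixed points is a conclusion. Under a growth condition with constant $\kappa$, Theorem 4.6 gives the rate $1-c/\kappa$. The estimate in [22] for convex intersecting sets has the form $1-c/\kappa^2$. Accelerated linear rates of this kind were known for two subspaces [4, 11], for strongly convex objectives [13], and for methods with restarts or momentum [1, 3].

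Our descent function is the Douglas–Rachford envelope of [24] plus a large multiple of the squared residual. Monotonicity of the residual is classical in the convex case [14]. A related combination appears in the primal-dual analysis of [15], with a penalty that dominates the smoothness constant. The new point is that the residual term pays for the smoothness constant, so that only the weak convexity limits the step. Section 5 shows by elementary examples that the thresholds and the feasibility rate are sharp.

### 1.1 Notation and Definitions

The space $\mathcal E$ is finite dimensional and Euclidean. We write $P_C$ for the projector onto a set $C$, $\iota_C$ for its indicator function, and $N_C$ for its limiting normal cone. The limiting subdifferential is denoted by $\partial$, and $z$ is *stationary* if $0\in\partial F(z)$. A function $g$ is *$\rho$-weakly convex* if $g+\frac\rho2\|\cdot\|^2$ is convex. For a sequence we put $\Delta y_k:=y_k-y_{k-1}$.

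The *reach* of a closed set $C$ is the supremum of the radii within which projections onto $C$ are unique. We call $K_C:=1/\operatorname{reach}(C)$ the *curvature* of $C$. It is zero for convex sets and finite for compact $C^2$ manifolds. By [12, Theorem 4.8],

$$\langle n,z-y\rangle\le\tfrac12K_C\|n\|\,\|z-y\|^2\qquad(y,z\in C,\ n\in N_C(y)). \tag{1.3}$$

Throughout, $f$ is real valued and continuous, $g$ is proper and lower semicontinuous, and $F_*:=\inf F>-\infty$.

## 2 Regularity along an Orbit

Replacing $(f,g)$ by $(tf,tg)$, we take $t=1$ unless a step size is displayed. Let $p_k$ be the input minus the output of the proximal step on $f$ in iteration $k$, and let $q_k$ be the same for $g$. Put

$$r_k:=x_{k+1}-x_k,\qquad h_k:=\Delta v_k,\qquad d_k:=\Delta p_k,\qquad s_k:=\Delta r_k.$$

In double signs, the upper sign refers to (DR$_+$) and the lower sign to (DR$_-$). Then

$$u_k-v_k=\pm r_k,\qquad p_k+q_k=-r_k,\qquad r_k=h_k\mp d_k. \tag{2.1}$$

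The first two relations restate the definitions. The third follows by differencing $x_k=v_k+q_k$ for (DR$_+$), and $x_k=u_k+p_k$ for (DR$_-$).

We need curvature bounds only at the points that the algorithm visits.

**Definition 2.1 (regular index).** Let $L>0$ and $\sigma,\rho\ge0$. The index $k$ is *$(L,\sigma,\rho)$-regular* if, for all $z\in\mathcal E$,

$$-\tfrac\sigma2\|z-u_k\|^2\le f(z)-f(u_k)-\langle p_k,z-u_k\rangle\le\tfrac L2\|z-u_k\|^2, \tag{2.2}$$

$$-\tfrac\rho2\|z-v_k\|^2\le g(z)-g(v_k)-\langle q_k,z-v_k\rangle. \tag{2.3}$$

**Example 2.2 (weakly convex functions).** Consider the following assumption.

> **(W)** The function $f$ is differentiable and $\sigma$-weakly convex, $\frac L2\|\cdot\|^2-f$ is convex, and $g$ is $\rho$-weakly convex.

Put $\tau:=\sigma+\rho$. If (W) holds and $t\tau<1$, both proximal mappings are single-valued and continuous. Every index is then $(tL,t\sigma,t\rho)$-regular for the pair $(tf,tg)$.

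For sets, the moduli depend on the lengths of the normal vectors.

**Proposition 2.3 (sets of positive reach).** *Let $a\in P_A(u)$ and $e=\|u-a\|$. For all $z$,*

$$-\frac{K_Ae}{1-K_Ae}\|z-u\|^2\le\operatorname{dist}^2(z,A)-e^2-2\langle u-a,z-u\rangle\le\|z-u\|^2, \tag{2.4}$$

*where the lower bound requires $K_Ae<1$. Consequently, if $\|p_k\|,\|q_k\|\le\beta$ and $K_A\beta<\gamma$, then the index $k$ of (1.1) is $(\gamma,\sigma,\rho)$-regular with*

$$\sigma=\frac{K_A\beta}{1-K_A\beta/\gamma},\qquad\rho=K_B\beta. \tag{2.5}$$

*Proof.* The upper bound says that $\operatorname{dist}(z,A)\le\|z-a\|$. For the lower bound take $a'\in A$, and put $w=a'-a$ and $y=z-u$. By (1.3),

$$\|z-a'\|^2\ge e^2+2\langle u-a,y\rangle+\|y-w\|^2-K_Ae\|w\|^2.$$

Minimizing the right side over $w\in\mathcal E$ gives (2.4).

In (1.1) we have $v_k=b_k$ and $u_k=\lambda a_k+(1-\lambda)(2b_k-x_k)$. Hence $a_k\in P_A(u_k)$ and

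$$p_k=\gamma(u_k-a_k),\qquad\|p_k\|=\lambda\operatorname{dist}(b_k-q_k,A). \tag{2.6}$$

Thus (2.2) is (2.4) multiplied by $\gamma/2$, and (2.3) is (1.3) for $B$. ∎

Write $D_f(j,k)$ for the middle term of (2.2) at $z=u_j$. Write $D_g(j,k)$ for the right side of (2.3) at $z=v_j$. The next estimate is the usual interpolation inequality for smooth functions.

**Lemma 2.4 (two-point inequality).** *Let $j$ and $k$ be $(L,\sigma,\rho)$-regular, and put $d=p_j-p_k$ and $w=u_j-u_k$. Then*

$$2D_f(j,k)\ge\frac{\|d+\sigma w\|^2}{L+\sigma}-\sigma\|w\|^2\ge\frac{\|d\|^2}{L+\sigma+1}-\sigma(1+\sigma)\|w\|^2.$$

*Proof.* By (2.2) at $k$, the function $\phi(z)=f(z)-f(u_k)-\langle p_k,z-u_k\rangle+\frac\sigma2\|z-u_k\|^2$ is nonnegative. By (2.2) at $j$,

$$\phi(z)\le\phi(u_j)+\langle d+\sigma w,z-u_j\rangle+\tfrac{L+\sigma}2\|z-u_j\|^2.$$

Minimizing over $z$ gives the first inequality. The second follows from the Cauchy–Schwarz estimate

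$$\|d\|^2\le(L+\sigma+1)\Big(\frac{\|d+\sigma w\|^2}{L+\sigma}+\sigma^2\|w\|^2\Big).\qquad∎$$

## 3 Properties of the Iteration and a Descent Function

Define

$$\Lambda_k:=f(u_k)+\langle p_k,v_k-u_k\rangle+g(v_k).$$

We omit the index on $h_k,d_k,s_k$ when it equals $k$.

**Lemma 3.1 (two identities).** *For $k\ge1$,*

$$\Delta\Lambda_k=-\|h\|^2+\|d\|^2\pm\langle d,s\rangle-D_f(k-1,k)-D_g(k-1,k), \tag{3.1}$$

$$\tfrac12\|r_k\|^2-\tfrac12\|r_{k-1}\|^2=-\tfrac12\|s\|^2-\langle d,\Delta u_k\rangle-\langle\Delta q_k,h\rangle. \tag{3.2}$$

*Proof.* By (2.1), $\Delta u_k=h\pm s$ and $\Delta q_k=-d-s$. Therefore

$$\begin{aligned}\Delta\Lambda_k+D_f(k-1,k)+D_g(k-1,k)&=\langle p_k,h\pm s\rangle+\langle q_k,h\rangle\mp\langle p_k,r_k\rangle\pm\langle p_{k-1},r_{k-1}\rangle\\&=-\langle r_k,h\rangle\mp\langle d,r_{k-1}\rangle\\&=-\langle r_k,h\pm d\rangle\pm\langle d,s\rangle.\end{aligned}$$

Since $r_k=h\mp d$, this is (3.1). Next,

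$$\langle d,h\pm s\rangle-\langle d+s,h\rangle=-\langle s,r_k\rangle,$$

which is (3.2). ∎

The obstacle to descent in (3.1) is the term $\|d\|^2$. Adding $C$ times (3.2) contributes roughly $-C\|d\|^2/L+C\tau\|h\|^2$. We therefore want $L<C<1/\tau$.

Fix a margin $\eta\in(0,1]$ and set

$$\ell:=L+3,\qquad C:=(1+\eta)\ell-\tfrac12,\qquad\Phi_k:=\Lambda_k+\tfrac C2\|r_k\|^2.$$

The upper bound in (2.2), taken at $z=v_k$, gives

$$\Phi_k\ge F(v_k)+\tfrac{\eta L}2\|r_k\|^2. \tag{3.3}$$

**Theorem 3.2 (descent).** *Let $k-1$ and $k$ be $(L,\sigma,\rho)$-regular, and suppose that*

$$(1+\eta)^2(L+11)(\sigma+\rho)\le1. \tag{3.4}$$

*Then, with $\omega_k:=\|h_k\|+\|d_k\|\ge\|r_k\|$,*

$$\Phi_k\le\Phi_{k-1}-\tfrac\eta3\,\omega_k^2.$$

*Proof.* We have $\langle d,\Delta u_k\rangle=D_f(k-1,k)+D_f(k,k-1)$, and the same holds for $g$. Add $C$ times (3.2) to (3.1), and put $c=C+\frac12=(1+\eta)\ell$. Lemma 2.4, inequality (2.3) and $L+\sigma+1\le\ell-1$ yield

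$$\Delta\Phi_k\le-\|h\|^2+\|d\|^2+\|d\|\|s\|-\tfrac C2\|s\|^2+c\Big(\rho\|h\|^2+\sigma(1+\sigma)\|h\pm s\|^2-\frac{\|d\|^2}{\ell-1}\Big).$$

We use the two elementary bounds

$$\|d\|\|s\|\le\tfrac1\ell\|d\|^2+\tfrac\ell4\|s\|^2,\qquad\|h\pm s\|^2\le\big(1+\tfrac6\ell\big)\big(\|h\|^2+\tfrac\ell6\|s\|^2\big).$$

By (3.4), $\sigma\le1/(\ell+8)$. Hence $\vartheta:=(1+\sigma)(1+6/\ell)\le(\ell+8)/\ell$, and (3.4) gives $c(\rho+\sigma\vartheta)\le1/(1+\eta)$. The resulting coefficients are bounded as follows.

- The coefficient of $\|h\|^2$ is at most $-\eta/(1+\eta)$.
- The coefficient of $\|d\|^2$ is at most $1+\frac1\ell-(1+\eta)\frac{\ell}{\ell-1}\le-\eta$.
- The coefficient of $\|s\|^2$ is at most $\frac\ell4+\frac\ell6-\frac C2\le0$, because $\ell\ge3$.

Finally,

$$\tfrac{\eta}{1+\eta}\|h\|^2+\eta\|d\|^2\ge\tfrac{\eta}{2+\eta}\,\omega_k^2.\qquad∎$$

With long steps, a small residual controls the subdifferential of $F$ most efficiently at a proximal point of $v_k$. This point is used only in the analysis.

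**Lemma 3.3 (a nearly stationary point).** *Let $k$ be $(L,\sigma,\rho)$-regular and let (3.4) hold. For all $z$,*

$$\Phi_k\le F(z)+\|r_k\|\|z-v_k\|+\tfrac1\ell\|z-v_k\|^2+\ell\|r_k\|^2. \tag{3.5}$$

*Any minimizer $z_k$ of $F+\frac3\ell\|\cdot-v_k\|^2$ satisfies*

$$\|z_k-v_k\|\le\ell\|r_k\|,\qquad\operatorname{dist}(0,\partial F(z_k))\le6\|r_k\|,$$

$$F(z_k)\le F(v_k)\le\Phi_k\le F(z_k)+3\ell\|r_k\|^2.$$

*Proof.* Add the lower bounds in (2.2) and (2.3), and use $\|z-u_k\|^2\le2\|z-v_k\|^2+2\|r_k\|^2$. This gives

$$F(z)\ge\Lambda_k-\langle r_k,z-v_k\rangle-(\sigma+\rho)\|z-v_k\|^2-\sigma\|r_k\|^2.$$

Since $\sigma+\rho\le1/\ell$ and $C/2+\sigma\le\ell$, inequality (3.5) follows.

Put $\xi=\|z_k-v_k\|$. By minimality and (3.3), $F(z_k)+3\xi^2/\ell\le F(v_k)\le\Phi_k$. With (3.5) this gives $2\xi^2/\ell\le\|r_k\|\xi+\ell\|r_k\|^2$, so $\xi\le\ell\|r_k\|$. The remaining claims follow from (3.5) and from $\frac6\ell(v_k-z_k)\in\partial F(z_k)$. ∎

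## 4 Quantitative Convergence Analysis

We first draw the consequences of descent, and then apply them to functions and to sets.

**Theorem 4.1 (convergence of regular orbits).** *Suppose that every index is $(L,\sigma,\rho)$-regular and that (3.4) holds.*

1. *We have $\sum_{k\ge1}\|r_k\|^2\le\frac3\eta(\Phi_0-F_*)$. The sequences $\Phi_k$ and $F(v_k)$ have a common limit $\bar F$.*
2. *Every cluster point $\bar v$ of $(v_k)$ is stationary and satisfies $F(\bar v)=\bar F$.*
3. *If $F$ is semi-algebraic and $(v_k)$ is bounded, then $(x_k)$, $(u_k)$ and $(v_k)$ converge.*
4. *Suppose that for some $\mu>0$,*
$$F(z)-F_*\le\tfrac1{2\mu}\operatorname{dist}^2(0,\partial F(z))\qquad\text{whenever }F(z)\le\Phi_0. \tag{4.1}$$
*Then these sequences converge R-linearly, and*
$$F(v_k)-F_*\le\Big(1+\frac{\eta}{54/\mu+9\ell}\Big)^{-k}(\Phi_0-F_*).$$

*Proof.* Part 1 follows from Theorem 3.2, inequality (3.3) and Lemma 3.3.

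For part 2, lower semicontinuity gives $F(\bar v)\le\bar F$. Inequality (3.5) with $z=\bar v$ gives the reverse. Along a subsequence, $z_k\to\bar v$, $F(z_k)\to F(\bar v)$ and $\operatorname{dist}(0,\partial F(z_k))\to0$. Hence $0\in\partial F(\bar v)$.

Part 3 is the standard Łojasiewicz argument. The function $F$ equals $\bar F$ on the compact set $\Omega$ of cluster points. By the uniform Łojasiewicz inequality for semi-algebraic functions [6, Lemma 6 and Section 5], there are $c_1>0$ and $\theta\in[\frac12,1)$ such that

$$(F(z)-\bar F)_+^\theta\le c_1\operatorname{dist}(0,\partial F(z))$$

whenever $z$ is near $\Omega$ and $F(z)$ is near $\bar F$. Put $e_k=\Phi_k-\bar F$. Lemma 3.3 gives $e_k^\theta\le c_2\omega_k$ for large $k$. If some $e_k$ vanishes, so do all later $\omega_j$. Otherwise concavity and Theorem 3.2 give

$$e_k^{1-\theta}-e_{k+1}^{1-\theta}\ge c_3\,\omega_{k+1}^2/\omega_k\ge c_3(2\omega_{k+1}-\omega_k).$$

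In both cases $\sum\omega_k<\infty$. So $(v_k)$ and $(p_k)$ converge, and by (2.1) so do the other sequences.

For part 4, Lemma 3.3 and (4.1) give $\Phi_k-F_*\le(18/\mu+3\ell)\|r_k\|^2$. Insert this into Theorem 3.2 to obtain the stated rate. That theorem also shows that $\omega_k$ decays geometrically. ∎

### 4.1 Weakly Convex Functions: Long Steps and Acceleration

**Theorem 4.2 (long steps).** *Assume (W), and suppose that $t(tL+11)\tau<1$. This holds in particular if*

$$0<t\le(L\tau)^{-1/2}-\frac{11}{2L}.$$

*Then, for both orders and every starting point, the conclusions of Theorem 4.1 hold for $(tf,tg)$, with any $\eta\in(0,1]$ satisfying $(1+\eta)^2t(tL+11)\tau\le1$. If $F$ has bounded level sets, the iterates are bounded.*

*Proof.* Combine Example 2.2 with Theorem 4.1. Boundedness follows from (3.3) and the decrease of $\Phi_k$. ∎

For $\tau>0$, call a point *$\epsilon$-stationary* if it lies within $\epsilon/\tau$ of some $z$ with $\operatorname{dist}(0,\partial F(z))\le\epsilon$. Take $\eta=1$, and let $\Psi_k:=\Phi_k/t-F_*$ be the descent function in the units of $F$.

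**Corollary 4.3 (accelerated complexity).** *Assume (W) with $\tau\le L$.*

1. *Let (4.1) hold for all $z$, with $\mu\le L$. Put $\nu=\max\{\mu,\tau\}$ and $t=1/(48\sqrt{L\nu})$. Then*
$$F(v_k)-F_*\le\Big(1+\frac{\mu}{2620\sqrt{L\nu}}\Big)^{-k}\Psi_0.$$
*If $\tau\le\mu$, accuracy $\epsilon$ thus takes $O(\sqrt{L/\mu}\,\log(\Psi_0/\epsilon))$ iterations.*
2. *Let $\tau>0$ and $t=1/(48\sqrt{L\tau})$. An $\epsilon$-stationary $v_k$ occurs within $O(1+\sqrt{L\tau}\,\Psi_0\,\epsilon^{-2})$ iterations.*
3. *In part 2, let any $y\in\operatorname{dom}g$ be given. One proximal gradient step and $O(\sqrt{L/\tau})$ iterations of (DR$_+$) with shorter steps produce a starting point for (DR$_+$) with $\Psi_0=O(F(y)-F_*)$.*

*All implied constants are absolute.*

*Proof.* Both choices of $t$ satisfy $4t(tL+11)\tau\le1$. Part 1 is Theorem 4.1(4), since $54/(t\mu)+9(tL+3)\le2620\sqrt{L\nu}/\mu$.

Among the iterations $1,\dots,N$ there is one with

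$$\|r_k\|^2\le3t\Psi_0/N. \tag{4.2}$$

By Lemma 3.3, $\operatorname{dist}(0,\partial F(z_k))\le6\|r_k\|/t$ and $\|z_k-v_k\|\le(tL+3)\|r_k\|$. So $N\ge108\Psi_0/(t\epsilon^2)$ suffices for part 2.

For part 3, describe the state of (DR$_+$) by a pair $(v,q)$ with $q\in\partial g(v)$. For a step $t'\le t$ this means $x=v+t'q$, and the residual solves $r=-t'(\nabla f(v+r)+q)$. Weak monotonicity of $\nabla f$ gives

$$\|r\|\le2t'\|\nabla f(v)+q\|.$$

Let $\hat r$ be the residual of the same pair for the step $2t'\le t$. Weak monotonicity also gives $\langle2r-\hat r,\hat r-r\rangle\ge-2t'\sigma\|\hat r-r\|^2$, whence $\|\hat r\|\le3\|r\|$. For $t'\ge1/(48L)$, inequalities (3.3) and (3.5) give

$$F(v)-F_*\le\Psi\le F(v)-F_*+145L\|r\|^2. \tag{4.3}$$

Put $t_j=2^{j-J}t$, where $J\ge0$ is the least integer with $t_0\le1/L$. Then $t_0\ge1/(48L)$. Start from

$$v=\operatorname{prox}_{g/(2L)}\big(y-\nabla f(y)/(2L)\big),\qquad q=2L(y-v)-\nabla f(y).$$

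Then $F(v)\le F(y)-\frac L2\|v-y\|^2$ and $\|\nabla f(v)+q\|\le3L\|v-y\|$. By (4.3), $\Psi=O(F(y)-F_*)$ for the step $t_0$.

For each $j<J$, run $\lceil t_jL\,2^{(J-j)/2}\rceil$ iterations with step $t_j$. Keep the pair with the smallest residual, and double the step. By (4.2) and (4.3), this multiplies $\Psi$ by at most $1+O(2^{-(J-j)/2})$. The product of these factors is bounded, and the total number of iterations is $O(1+tL)$. ∎

For convex $f$, the loss of order $1/L$ in Theorem 4.2 can be removed. The proof uses three consecutive iterates, in the spirit of the multiplier technique of [17].

**Theorem 4.4 (exact threshold).** *Assume (W) with $\sigma=0$, and let*

$$t\rho\max\{tL,\tfrac72\}<1.$$

*For $L\ge\frac{49}4\rho$ this condition is $t<1/\sqrt{L\rho}$. In either order, every bounded orbit $(x_k)$ satisfies $\sum\|r_k\|^2<\infty$, and every cluster point of $(v_k)$ is stationary. If $\operatorname{dom}g$ is bounded, all orbits are bounded.*

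*Proof.* Scale so that $t=1$, and increase $L$ to $7/2$ if necessary. Choose $c>L$ with $c\rho<1$. Write $\alpha_k\preceq\beta_k$ if the partial sums of $\alpha_k-\beta_k$ are bounded above, and $\alpha_k\simeq\beta_k$ if they are bounded.

All our vector sequences are bounded. So is $g(v_k)$, by (2.3) and lower semicontinuity, and hence so is $\Lambda_k$. We may therefore shift indices freely. We may also use $\langle y_k,\Delta y_k\rangle\simeq\frac12\|\Delta y_k\|^2$ for any bounded sequence $(y_k)$.

The vector $\tilde u_k=u_k-p_k/L$ is a subgradient of the convex function $f^*-\frac1{2L}\|\cdot\|^2$ at $p_k$. The vector $\tilde q_k=q_k+\rho v_k$ is a subgradient of the convex function $g+\frac\rho2\|\cdot\|^2$ at $v_k$. Hence

$$M_k:=\langle\Delta\tilde u_k,d_k\rangle\ge0,\qquad N_k:=\langle\Delta\tilde q_k,h_k\rangle\ge0.$$

Summing the subgradient inequality around a cycle of three consecutive points gives

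$$-\langle\Delta\tilde u_{k-1},d_k\rangle\le M_{k-1}+M_k,\qquad-\langle\Delta\tilde q_k,h_{k-1}\rangle\le N_{k-1}+N_k. \tag{4.4}$$

By Lemma 2.4, $D_f(k-1,k)\ge\|d\|^2/(2L)$. Add $c-\frac12$ times (3.2) to (3.1). With $W_k:=M_k+N_k+\frac12\|s_k\|^2$, we obtain

$$(1-c\rho)\|h\|^2+\Big(\frac cL-1\Big)\|d\|^2+\big(c-\tfrac12\big)W_k\preceq\pm\langle d,s\rangle.$$

Since $c-\frac12\ge3$, it suffices to prove that $\pm\langle d,s\rangle\preceq3W_k$.

For (DR$_-$) we have $\Delta h=s-\Delta d$ and $\Delta\tilde q_k=\rho h-d-s$. By (4.4),

$$\begin{aligned}3N_k\succeq\langle\Delta\tilde q_k,\Delta h\rangle&\simeq\tfrac\rho2\|\Delta h\|^2-\langle d,s\rangle+\tfrac12\|\Delta d\|^2+\langle s,\Delta d\rangle-\|s\|^2\\&\ge-\langle d,s\rangle-\tfrac32\|s\|^2.\end{aligned}$$

For (DR$_+$) we have $\Delta h=s+\Delta d$ and $\Delta\tilde u_k=h+s-d/L$. Summation by parts gives $-\langle h_{k-1},\Delta d_k\rangle\simeq\langle d_k,\Delta h_k\rangle$. By (4.4),

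$$\begin{aligned}3M_k\succeq-\langle\Delta\tilde u_{k-1},\Delta d_k\rangle&\simeq\langle d,s\rangle+\tfrac12\big(1-\tfrac1L\big)\|\Delta d_k\|^2-\langle s_{k-1},\Delta d_k\rangle\\&\succeq\langle d,s\rangle-\tfrac32\|s\|^2.\end{aligned}$$

Thus $\sum(\|h_k\|^2+\|d_k\|^2)<\infty$ in both cases. By continuity of the proximal mappings, cluster points of $(x_k)$ are fixed points. Their proximal points are stationary.

Finally, $x_{k+1}=v_k\mp p_k$. Here $p_k$ is the value of $\operatorname{Id}-\operatorname{prox}_f$ at $2v_k-x_k$ or at $x_k$, according to the order. This mapping has Lipschitz constant $L/(1+L)<1$. So $(x_k)$ is bounded whenever $(v_k)$ is. ∎

### 4.2 Convergence of DR$\lambda$

We return to (1.1) and (1.2). Let $A$ and $B$ be nonempty closed sets with $K:=K_A+K_B<\infty$. The moduli (2.5) grow with the normal vectors, so the descent function must also keep these vectors short.

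**Theorem 4.5 (convergence of DR$\lambda$).** *Let $\lambda\in(0,1)$, $x_0\in B$ and $\delta=\operatorname{dist}(x_0,A)$. Suppose that, for some $\eta\in(0,1]$,*

$$(1+\eta)^3\big(\gamma+11\eta^{-1/2}\big)^2K\delta\le1. \tag{4.5}$$

1. *The distances $\operatorname{dist}(b_k,A)$ are at most $2\delta$ and converge. Moreover,*
$$\sum_{k\ge1}\|x_{k+1}-x_k\|^2\le6\gamma\delta^2/\eta.$$
2. *If $A$ or $B$ is bounded, then $(x_k)$ is bounded. Every cluster point is a fixed point of the form $\bar x=\bar b-\gamma(\bar b-\bar a)$, where $\bar a=P_A(\bar b)$ and $\bar b=P_B(\bar a)$.*
3. *If in addition $A$ and $B$ are semi-algebraic, then $(x_k)$ converges.*

With $\eta=1$, condition (4.5) reads $8(\gamma+11)^2K\delta\le1$. With $\eta=\gamma^{-2/3}$ and $\lambda\to1$, it reads

$$\delta\le(1-o(1))\,\frac{(1-\lambda)^2}{K}.$$

*Proof.* Define $D$ by $\frac\gamma2D^2=\Phi_0$, where $L=\gamma$. The upper bound in (2.4) always holds, and hence so does (3.3). Consequently,

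$$\Phi_k\le\Phi_0\quad\Longrightarrow\quad\operatorname{dist}(b_k,A)\le D\ \text{ and }\ \|r_k\|\le D/\sqrt\eta. \tag{4.6}$$

*Choice of constants.* We have $q_0=0$, $r_0=-p_0$ and $\|p_0\|=\lambda\delta$. Thus $\Phi_0=\frac12\lambda^2\delta^2(\gamma^{-1}+2+C)$, which gives

$$D^2\le(1+\eta)\big(1+\tfrac52\lambda(1-\lambda)\big)\delta^2.$$

In particular, $D\le2\delta$ and $\gamma D\le(1+\eta)(\gamma+2)\delta$. Put

$$G=\gamma+11/\sqrt\eta,\qquad\beta=\gamma D+2\lambda D/\sqrt\eta.$$

Then $\beta\le(1+\eta)(G-1)\delta$ and $\beta/\gamma\le6\delta/\sqrt\eta\le G\delta$. By (4.5), $K\beta/\gamma\le1/G$. The moduli (2.5) therefore satisfy

$$\sigma+\rho\le\frac G{G-1}K\beta\le\frac1{(1+\eta)^2G}.$$

Since $G\ge\gamma+11$, condition (3.4) holds.

*Induction.* We claim that, for all $k$,

$$\Phi_k\le\Phi_0,\qquad\|p_k\|\le\gamma D,\qquad\|q_k\|\le\gamma D.$$

This holds for $k=0$, since $\delta\le D$ by (4.6). Assume it for $k-1$. Because $x_k=b_{k-1}-p_{k-1}$, we have

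$$\|q_k\|=\operatorname{dist}(x_k,B)\le\gamma D.$$

By (2.6), it follows that

$$\|p_k\|\le\lambda\big(\operatorname{dist}(b_k,A)+\gamma D\big). \tag{4.7}$$

Applying (1.3) at $b_{k-1}$ and at $b_k$ gives $\langle\Delta q_k,h_k\rangle\ge-\rho\|h_k\|^2$. Since $h_k+\Delta q_k=r_{k-1}$ and $\rho\le\frac12$, we get $\|h_k\|\le2\|r_{k-1}\|$. By (4.6) at $k-1$,

$$\operatorname{dist}(b_k,A)\le D+2D/\sqrt\eta.$$

As $\lambda(1+\gamma)=\gamma$, inequality (4.7) now gives $\|p_k\|\le\beta$. So $k-1$ and $k$ are regular by Proposition 2.3, and Theorem 3.2 gives $\Phi_k\le\Phi_0$. Then (4.6) improves the distance bound to $\operatorname{dist}(b_k,A)\le D$. A second use of (4.7) gives $\|p_k\|\le\gamma D$. This proves the claim.

*Conclusion.* All indices are regular, so Theorem 4.1 applies. This proves part 1. If one of the sets is bounded, then $(b_k)$ is bounded, and so is $x_k=b_k+q_k$. Part 3 follows.

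Projectors have closed graphs and $r_k\to0$, so every cluster point $\bar x$ is a fixed point. Passing to the limit in (2.1) and (2.6) gives $\bar a\in P_A(\bar b)$ and $\bar x-\bar b=\gamma(\bar a-\bar b)\in N_B(\bar b)$. Since $K\|\bar a-\bar b\|<1$, inequality (1.3) shows that $\bar a$ and $\bar b$ are each other's unique projections. ∎

Let $\delta_*:=\inf_{z\in B}\operatorname{dist}(z,A)$, and let $E$ be the set of points of $B$ at which this infimum is attained.

**Theorem 4.6 (accelerated linear convergence of DR$\lambda$).** *Let $x_0\in B$, $\delta=\operatorname{dist}(x_0,A)$, $E\ne\emptyset$ and $\kappa\ge1$. Suppose that $8(\kappa+11)^2K\delta\le1$ and*

$$\operatorname{dist}^2(z,E)\le\kappa^2\big(\operatorname{dist}^2(z,A)-\delta_*^2\big)\qquad\text{for all }z\in B\text{ with }\operatorname{dist}(z,A)\le2\delta. \tag{4.8}$$

*Take $\lambda=\kappa/(1+\kappa)$. Then $(x_k)$ converges R-linearly to a fixed point, $(b_k)$ converges to a point of $E$, and*

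$$\operatorname{dist}^2(b_k,A)-\delta_*^2\le4\delta^2\Big(1+\frac1{900\kappa}\Big)^{-k}.$$

For intersecting sets, (4.8) is subtransversality with constant $\kappa$. For convex sets $K=0$, so the condition involving $K\delta$ is void.

*Proof.* Here $\gamma=\kappa$, and (4.5) holds with $\eta=1$. We verify (4.1). Let $z\in B$ with $e=\operatorname{dist}(z,A)\le2\delta$. By [23, Example 8.53 and Corollary 10.9], every element of $\partial F(z)$ has the form $\gamma w$, where

$$w=z-a+n,\qquad a\in P_A(z),\qquad n\in N_B(z).$$

Put $X=e^2-\delta_*^2$. We claim that $X\le16\kappa^2\|w\|^2$. This is clear if $\|w\|\ge e$, so assume $\|w\|<e$. Then $\|n\|\le2e$.

Let $y\in P_E(z)$ and $\xi=\|y-z\|$. By (4.8), $\xi\le\kappa\sqrt X$. Apply (2.4) with base point $z$, evaluated at $y$, and apply (1.3) to $n$. Since $K_Ae\le\frac12$ and $2Ke\kappa^2\le\frac12$,

$$X\le2\|w\|\xi+2Ke\,\xi^2\le2\kappa\|w\|\sqrt X+\tfrac12X.$$

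This proves the claim, which is (4.1) with $\mu=1/(16\kappa)$. Finally, $54/\mu+9(\gamma+3)\le900\kappa$, and Theorem 4.1(4) applies. ∎

## 5 Elementary Examples

**Example 5.1 (the step size threshold).** Let $t=1$, and suppose that

$$\sigma+\rho<1<\chi:=L(\sigma+\rho)-\sigma\rho.$$

Let $S$ be the symmetric $2\times2$ matrix with eigenvalue $-\sigma$ in the direction $(\cos\theta,\sin\theta)$ and eigenvalue $L$ in the orthogonal direction. On $\mathbb R^2$ put

$$f(z)=\tfrac12\langle Sz,z\rangle,\qquad g(z)=-\tfrac\rho2z_1^2+\iota_{\{z_2=0\}}(z).$$

On its domain, $F(z)=\frac m2z_1^2$ with $m=S_{11}-\rho$. Every value $m\in(0,L-\rho]$ is attained for some $\theta$.

With $J=\operatorname{diag}((1-\rho)^{-1},0)$, iteration (DR$_+$) is the linear map

$$T=(I+S)^{-1}\big(S(I-J)+J\big),$$

and (DR$_-$) is its transpose. Put $\Theta=(1+L)(1-\sigma)(1-\rho)$. Direct calculation gives

$$\det(I-T)=\frac m\Theta,\qquad\det T=1+\frac{\chi-1-m}{\Theta}. \tag{5.1}$$

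For small $m>0$, the characteristic polynomial is positive at $\pm1$ and $\det T>1$. Both eigenvalues then lie outside the unit circle. Every nonzero orbit is unbounded, although $F$ is strongly convex.

If $\chi$ is close to $1$, we may instead take $m=\chi-1$. Then $\det T=1$ and $1<\operatorname{tr}T<2$. Every nonzero orbit is now bounded, and its residual does not tend to zero.

Decreasing $\sigma$ and $\rho$ keeps an example within the class (W). Hence, for $\tau\le L/2$, both kinds of failure occur for every $t>1/\sqrt{L\tau-\sigma\rho}$. This shows that Theorem 4.2 is asymptotically sharp. It also shows that the bound $1/\sqrt{L\rho}$ in Theorem 4.4 cannot be increased.

**Example 5.2 (two lines).** For two lines in the plane meeting at an acute angle $\theta$, condition (4.8) holds with $\kappa=1/\sin\theta$. Alternating projections and Douglas–Rachford have the rates $\cos^2\theta$ and $\cos\theta$. Both need on the order of $\kappa^2$ iterations to halve the error.

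The matrix of DR$\lambda$ is the matrix $T$ above, with $L=\gamma$ and $\sigma=\rho=0$. It satisfies $\det(I-T)=\lambda\sin^2\theta$. Some eigenvalue is therefore within $1/\kappa$ of $1$, whatever the value of $\lambda$. The order of the rate in Theorem 4.6 cannot be improved.

**Example 5.3 (a circle and a line).** Let $\gamma>1$ and $\gamma^{-2}<\delta_*<\gamma^{-1}$. Choose $\theta$ with $\delta_*<\sin^2\theta<1$. In $\mathbb R^3$ put

$$B=\{(y_1,y_2,0):y_1^2+y_2^2=1\},\qquad A=(1-\delta_*,0,0)+\mathbb R\,(0,\cos\theta,\sin\theta).$$

Then $K=1$. For $y\in B$ and $\zeta=1-y_1$,

$$\operatorname{dist}^2(y,A)=\delta_*^2+2\zeta(\sin^2\theta-\delta_*)+\zeta^2\cos^2\theta.$$

Thus $(1,0,0)$ is the unique best approximation point, and it has quadratic growth. The only other stationary point is $(-1,0,0)$.

A fixed point of (1.1) has the form $\bar x=\bar b-\gamma(\bar b-P_A\bar b)$, with $\bar b\in P_B(\bar x)$ stationary. Since $\gamma>1$, the choice $\bar b=(-1,0,0)$ is impossible. The only fixed point is $\bar x=(1-\gamma\delta_*,0,0)$.

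Let $w_k$ consist of the last two coordinates of $x_k$, and let $\varrho_k$ be the norm of its first two coordinates. If $\varrho_k>0$, then $w_{k+1}=T_kw_k$. Here $T_k$ is given by the formula for $T$ in Example 5.1, with $L=\gamma$, $\sigma=0$ and $1-\rho=\varrho_k$. Its determinant is $\lambda\cos^2\theta/\varrho_k\ne0$.

Suppose instead that $\varrho_k=0$ and $w_k\ne0$. The component of $w_{k+1}$ along $(\cos\theta,\sin\theta)$ is $(b_k)_2\cos\theta$. If this vanishes, the orthogonal component is $\lambda(x_k)_3\cos\theta\ne0$. Hence $w_0\ne0$ implies $w_k\ne0$ for all $k$.

If the orbit converged, its limit would be $\bar x$. Then $T_k$ would tend to the matrix with $\rho=\gamma\delta_*$, for which

$$\chi=\gamma^2\delta_*>1,\qquad m=\gamma(\sin^2\theta-\delta_*).$$

Take $\sin^2\theta$ close to $\delta_*$. By (5.1), the limit matrix is expanding in a suitable norm, so $w_k\to0$ is impossible.

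Therefore DR$\lambda$ fails to converge from every starting point off the first coordinate axis. This includes points $x_0\in B$ with $\operatorname{dist}(x_0,A)$ arbitrarily close to $\delta_*$. Since $\delta_*$ can be arbitrarily close to $\gamma^{-2}$, the width $(1-\lambda)^2/K$ in Theorem 4.5 is asymptotically sharp, including its constant.

**Remark 5.4.** For the product of circles arising in phase retrieval, $K_B$ is the reciprocal of the smallest nonzero amplitude. Theorem 4.5 applies when the initial misfit is small on that scale. It does not describe orbits outside the tube. Example 5.3 shows that a convergence theorem for a wider tube needs information about the sets beyond their curvature.
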